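\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Fourier frames for multifractal self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
A strongly separated self-similar measure with commensurable contraction ratios can have a Fourier frame only if it is the normalised Hausdorff measure on its support. We show that this rigidity fails for incommensurable ratios. We give families of self-similar Cantor sets in the line on which uncountably many mutually singular multifractal self-similar measures have Fourier frames.
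\end{abstract}

\section{Introduction}
\subsection{Self-similar measures and their weights}
Let $\A$ be a finite set and let $f_a(x)=r_ax+b_a$, $a\in\A$, be maps of $\mathbb{R}$ with $0<r_a<1$. Their attractor is the unique non-empty compact set $K$ with $K=\bigcup_af_a(K)$. We always assume the strong separation condition, which says that this union is disjoint. A positive probability vector $(p_a)$ determines a self-similar measure, the unique probability measure satisfying
$$\mu=\sum_{a\in\A}p_a\,\mu\circ f_a^{-1}.$$
For a word $w$ we write $f_w$, $r_w$ and $p_w$ for the corresponding composition and products.

The weights are called \emph{natural} if $p_a=r_a^s$ for all $a$, where $s$ is the Hausdorff dimension of $K$. In this case $\mu$ is the normalised Hausdorff measure on $K$ and has local dimension $s$ at every point of $K$. For all other weights $\mu$ is multifractal: its local dimension takes every value between the least and the greatest of the numbers $\log p_a/\log r_a$, see \cite{CM}.

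\subsection{Fourier frames and the weight problem}
Write $e(t)=e^{2\pi it}$ and $e_\lambda(x)=e(\lambda x)$.

\begin{mydef}
A \emph{weighted Fourier frame} for $\mu$ with bounds $0<A\le B<\infty$ is a countable set $\Lambda\subset\mathbb{R}$, together with numbers $c_\lambda>0$, such that
$$A\|f\|^2\le\sum_{\lambda\in\Lambda}c_\lambda|\langle f,e_\lambda\rangle|^2\le B\|f\|^2\quad\text{for all }f\in L^2(\mu).$$
It is a \emph{Fourier frame} if $c_\lambda=1$ for all $\lambda$.
\end{mydef}

Jorgensen and Pedersen \cite{JP} found an orthonormal basis of exponentials for the Cantor measure with ratio $1/4$, and showed that there is none for ratio $1/3$. Strichartz \cite{St2} asked whether the latter measure has a Fourier frame. This was answered negatively in \cite{DLT} and \cite{FSW}. On the positive side, Lai and Wang \cite{LW} constructed singular Moran measures which have Fourier frames but no orthonormal basis of exponentials. Feng and Yi \cite{FY} gave an absolutely continuous self-similar measure with the same property.

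A Fourier frame places a strong restriction on the weights. For systems with a single contraction ratio, Dutkay and Lai \cite{DL} proved that the weights must be equal. Their comparison of translated cylinders gives the following statement.

\begin{prop}
\label{necessary}
Suppose $\mu$ has a Fourier frame. If $r_w=r_{w'}$ then $p_w=p_{w'}$. In particular, if $\log r_a/\log r_{a'}$ is rational for all $a,a'$, then the weights are natural.
\end{prop}
\begin{proof}
Applying the frame inequalities to the indicator function of $f_w(K)$ gives $A\le p_w\sum_{\lambda}|\hat\mu(r_w\lambda)|^2\le B$. So $r_w=r_{w'}$ implies $A/B\le p_w/p_{w'}\le B/A$. Now replace $w$ and $w'$ by their $k$-fold repetitions and let $k\to\infty$. For the last claim, $r_a^k=r_{a'}^l$ gives $p_a^k=p_{a'}^l$, so $\log p_a/\log r_a$ does not depend on $a$.
\end{proof}

This leads to the weight problem: \emph{must a strongly separated self-similar measure with a Fourier frame have natural weights?} Mao and Wu \cite{MW} prove that the weights are natural for orthonormal bases and tight frames when there are two maps with commensurable ratios. In their final section they leave open both incommensurable ratios and general frames. They do not expect the restriction to hold for general frames without further assumptions, but they give no example, and we know of none in the literature.

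We answer the question negatively. Our systems have $m$ contraction ratios, each used by $D$ maps. Let $\A=\{1,\dots,m\}\times\{1,\dots,D\}$, call $i$ the \emph{colour} of the letter $a=(i,j)$, and put
\begin{equation}
\label{ifs}
f_{(i,j)}(x)=r_ix+b_{(i,j)}.
\end{equation}
The main result of this paper is the following.

\begin{thm}
\label{main}
Let $m\ge2$ and $D\ge81m^4$, and let $(b_a)_{a\in\A}$ be real numbers that are linearly independent over $\mathbb{Q}$. There is $\rho_0>0$ such that, for every $0<\rho<\rho_0$ and Lebesgue almost every $(r_1,\dots,r_m)\in(\rho^2,\rho)^m$, the system \eqref{ifs} satisfies the strong separation condition and has the following property.

Let $(P_1,\dots,P_m)$ be any probability vector with $P_i\ge9m/\sqrt D$ for all $i$. Then the self-similar measure with weights $p_{(i,j)}=P_i/D$ has a Fourier frame. For every $\delta\in(0,1)$ it also has a weighted Fourier frame with bounds $1-\delta$ and $1+\delta$.
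\end{thm}

Any given positive vector $(P_i)$ is allowed once $D$ is large. Together with Proposition \ref{necessary}, the theorem gives an exact criterion.

\begin{cor}
\label{criterion}
For almost every system as in Theorem \ref{main}, a self-similar measure whose weights are all at least $9mD^{-3/2}$ has a Fourier frame if and only if maps with the same ratio have the same weight.
\end{cor}

\begin{example}
Take $m=2$ and $D=10^4$, and let the $b_a$ be the square roots of distinct primes. For almost every admissible pair $(r_1,r_2)$, each $P_1\in[0.18,0.82]$ gives a measure with a Fourier frame. These measures have the same support and are mutually singular. At most one of them has natural weights, and all the others are multifractal.
\end{example}

To prove Theorem \ref{main} we introduce a class of unimodular functions, which we call phase functions. Their closure contains an orthonormal basis, so it suffices to imitate one phase function by a positive combination of exponentials. The natural tool is to average over a long interval of frequencies, as in Strichartz's work on Ahlfors regular measures \cite{St1}. For a multifractal measure these averages are dominated by the heaviest cylinders and cannot be normalised to have a non-zero bounded limit. We repair this by weighting the frequencies with a mixture of Riesz products. The mixture must compensate for the weights up to a bounded factor, since any loss per level would accumulate exponentially.

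Phase functions are defined in section 2. In section 3 we solve the linear system that determines the mixture and prove two separation estimates. The averaging is carried out in section 4, and Theorem \ref{main} is deduced in section 5. Section 6 describes what remains open.

\subsection{Notation and background}
From now on we work with the system \eqref{ifs} and with weights as in Theorem \ref{main}. After rescaling the line we may assume that $|b_a|\le1/8$.

A \emph{site} is an element $v\in\mathbb{Z}_{\ge0}^m$. Its \emph{level} is $|v|$, where $|\cdot|$ is the $\ell^1$ norm, and its \emph{scale} is $r^v=\prod_ir_i^{v_i}$. A \emph{colour word} is a word over $\{1,\dots,m\}$. For a word or sequence $y$, of letters or of colours, let $v_k(y)$ be the site that counts the colours among the first $k$ entries. For a finite word we write $v(y)=v_{|y|}(y)$. For a colour word $x$ we put $p_x=\prod_k(P_{x_k}/D)$. This is the measure of any one cylinder whose colours are $x$.

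Let $\Sigma=\A^{\mathbb{N}}$, with shift $\sigma$. The coding map
$$\pi(y)=\sum_{k\ge0}r^{v_k(y)}b_{y_{k+1}}$$
identifies $\mu$ with the Bernoulli measure on $\Sigma$, and we use it to regard all functions as functions on $\Sigma$. For $\rho\le1/2$ we have $|\pi|\le1/4$.

Let $M_n(u)=\mu\{y:v_n(y)=u\}$. This is a multinomial distribution. By Stirling's formula, and by the inequalities of Chebyshev and Cauchy--Schwarz,
\begin{equation}
\label{multinomial}
\max_uM_n(u)\le Cn^{-(m-1)/2},\qquad\sum_uM_n(u)^2\ge C^{-1}n^{-(m-1)/2}.
\end{equation}
Given $v_n=u$, the colours of the first few letters are drawn without replacement from an urn of composition $u$. So by the law of large numbers, if $f$ depends on finitely many letters then
\begin{equation}
\label{urn}
\mathbb{E}(f\mid v_n)\to\int f\,d\mu\quad\text{in }L^2(\mu).
\end{equation}

To remove the weights from a frame we use the following theorem of Freeman and Speegle \cite{FS}.

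\begin{thm}
\label{sampling}
Let $\nu$ be a $\sigma$-finite measure on a space in which points are measurable, and let $t\mapsto\psi_t$ be a bounded measurable map into a separable Hilbert space. Suppose there are $0<A\le B<\infty$ with
$$A\|f\|^2\le\int|\langle f,\psi_t\rangle|^2\,d\nu(t)\le B\|f\|^2\quad\text{for all }f.$$
Then there is a sequence $(t_j)$ such that $(\psi_{t_j})$ is a frame.
\end{thm}

\section{Phase functions}
The exponential $e_\lambda$ factorises as $\prod_{k\ge0}e(\lambda r^{v_k(y)}b_{y_{k+1}})$. Each factor depends only on a site and a letter. We now allow these factors to be chosen freely.

\begin{mydef}
Let $\theta:\mathbb{Z}_{\ge0}^m\times\A\to\{z\in\mathbb{C}:|z|=1\}$ be equal to $1$ outside a finite set. The \emph{phase function} associated with $\theta$ is
$$E_\theta(y)=\prod_{k\ge0}\theta(v_k(y),y_{k+1}).$$
\end{mydef}

For $g\in L^2(\mu)$ let $g\otimes g$ denote the operator $f\mapsto\langle f,g\rangle g$. Let $\mathcal{C}$ be the closure, in operator norm, of the set of finite sums $\sum c_\lambda\,e_\lambda\otimes e_\lambda$ with $c_\lambda\ge0$. This is a closed convex cone of compact operators.

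In section 3.2 we specify $\rho_0$ and a full measure set of \emph{good} vectors $r=(r_1,\dots,r_m)$. Neither depends on the weights. Most of the paper is devoted to the following result.

\begin{thm}
\label{approx}
If $r$ is good, then $E_\theta\otimes E_\theta\in\mathcal{C}$ for every phase function $E_\theta$.
\end{thm}

Kronecker's theorem provides frequencies $\lambda$ for which finitely many of the factors of $e_\lambda$ are close to prescribed values. It gives no control over the remaining factors, and controlling these is the content of Theorem \ref{approx}.

\section{Preliminary estimates}
\subsection{A linear system indexed by colour words}
Put $G=1+(D-1)/4$. Then $G\ge D/4\ge12m$. For colour words $w$ and $x$ of the same length $N$, let $c(w,x)$ be the number of $k<N$ with $v_k(w)=v_k(x)$ and $w_{k+1}=x_{k+1}$. This is the number of edges shared by the two lattice paths. Define
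$$W(w,x)=\begin{cases}G^{c(w,x)-N}&\text{if }v(w)=v(x),\\0&\text{otherwise.}\end{cases}$$

\begin{prop}
\label{linear}
There are positive numbers $Z(x)$, indexed by colour words and with $Z(\emptyset)=1$, such that for all colour words $w,x$ and all colours $i$
\begin{equation}
\label{Zequation}
\sum_{x'}W(w,x')Z(x')=1,
\end{equation}
\begin{equation}
\label{Zratio}
\frac12\le\frac{Z(xi)}{Z(x)}\le\frac32,\qquad\frac12\le\frac{Z(ix)}{Z(x)}\le\frac32.
\end{equation}
\end{prop}

The proof is an induction on ratios, of the kind used by Dobrushin \cite{Do} for polymer models.

\begin{proof}
Let $W_N$ be the operator on bounded functions of infinite colour sequences that applies the matrix $W$ to the first $N$ coordinates, with $W_0=I$. Given two paths of length $N+1$ with the same endpoint, split them at their last common site before that endpoint. This gives
\begin{equation}
\label{renewal}
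W_{N+1}=W_N+\sum_{\ell=2}^{N+1}W_{N+1-\ell}V_\ell.
\end{equation}
Here $V_\ell$ acts on the coordinates $N+2-\ell,\dots,N+1$. Its matrix entry is $G^{-\ell}$ for two paths of length $\ell$ that share both endpoints and no other site, and is $0$ otherwise. So the row sums of $V_\ell$ are at most $(m/G)^\ell\le12^{-\ell}$.

We prove by induction that $W_k$ is invertible, that $Z_k=W_k^{-1}1$ is positive, and that $R_k=W_{k-1}^{-1}W_k$ satisfies
\begin{equation}
\label{induction}
|\varphi|\le Z_{k-1}\quad\Longrightarrow\quad|R_k^{-1}\varphi-\varphi|\le\tfrac12Z_{k-1}.
\end{equation}
All inequalities here are pointwise. Since $Z_k=R_k^{-1}Z_{k-1}$, it follows from \eqref{induction} that $\frac12Z_{k-1}\le Z_k\le\frac32Z_{k-1}$. It also follows that $|\varphi|\le Z_{k-1}$ implies $|R_k^{-1}\varphi|\le3Z_k$.

Suppose these claims hold for $1\le k\le N$. By \eqref{renewal},
$$R_{N+1}-I=\sum_{\ell=2}^{N+1}R_N^{-1}\cdots R_{N+2-\ell}^{-1}V_\ell.$$
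Let $|\varphi|\le Z_N$. Then $|\varphi|\le(3/2)^{\ell-1}Z_{N+1-\ell}$, and the right hand side does not depend on the coordinates on which $V_\ell$ acts. Hence $|V_\ell\varphi|\le12^{-\ell}(3/2)^{\ell-1}Z_{N+1-\ell}$. Applying the $\ell-1$ inverse operators in turn, we obtain
$$|(R_{N+1}-I)\varphi|\le\sum_{\ell\ge2}12^{-\ell}(9/2)^{\ell-1}Z_N\le\tfrac13Z_N.$$
A Neumann series in the norm $\sup|\varphi|/Z_N$ now shows that $R_{N+1}$ is invertible and satisfies \eqref{induction}. This completes the induction.

The function $Z_N$ depends only on the first $N$ coordinates, so it defines $Z$ on words of length $N$. We have proved \eqref{Zequation} and the first half of \eqref{Zratio}. The matrix $W$ is unchanged when both words are reversed. Since it is invertible, $Z$ is invariant under reversal, which gives the second half.
\end{proof}

\subsection{Separation estimates}
Let
$$\B=\Big\{\sum_a\alpha_ab_a:\alpha_a\in\{-2,-1,0,1,2\}\Big\}.$$
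Let $\kappa_0$ be the least modulus of a non-zero element of $\B$, and let $\kappa_1\ge1$ be an upper bound for the moduli. We set
$$\rho_0=\min\{\kappa_0/(100\kappa_1),\,(m\,\#\B)^{-16}\},$$
fix $\rho<\rho_0$, and write $U=(\rho^2,\rho)^m$. For $r\in U$ the set $f_a(K)$ lies within $\rho/4$ of $b_a$, so the strong separation condition holds.

A \emph{chain series} is a function of the form
$$r\mapsto\sum_{k\ge0}\beta_kr^{v_k(x)},$$
where $x$ is a colour sequence and $\beta_k\in\B$. Let $\F$ be the set of sums of two chain series, the first with $\beta_0\ne0$ and the second with $\beta_0=0$. If $F\in\F$ has constant term $\beta_0$, then on $U$ we have $|F-\beta_0|\le4\kappa_1\rho$ and $|r_i\partial_iF|\le8\kappa_1\rho$. Therefore
\begin{equation}
\label{Fbounds}
|F|\ge\kappa_0/2,\qquad\big|r_i\partial_i\log|F|\big|\le1/4.
\end{equation}
The next two lemmas are transversality arguments in the tradition of \cite{PS}.

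\begin{lem}
\label{twoterms}
For almost every $r\in U$ there is $\kappa>0$ such that
$$|r^vF(r)+r^{v'}F'(r)|\ge\kappa|v-v'|^{-2m-2}\max(r^v,r^{v'})$$
for all distinct sites $v,v'$ and all $F,F'\in\F$.
\end{lem}
\begin{proof}
Fix $d=v-v'\ne0$ and a small $\delta>0$. For fixed $F$ and $F'$, the inequality $|r^dF+F'|\le2\delta\max(r^d,1)$ implies that
$$\big|\log(r^d|F|/|F'|)\big|\le8\delta/\kappa_0.$$
Choose $i$ with $d_i\ne0$. By \eqref{Fbounds}, the derivative of this logarithm with respect to $\log r_i$ has constant sign and modulus at least $1/2$. So the inequality holds on a set of measure $O(\delta)$, uniformly in $d$, $F$ and $F'$.

Discarding the terms of degree greater than $k$ changes an element of $\F$ by $O(\rho^k)$ on $U$. There are $O((m\,\#\B)^{2k})=O(\rho^{-k/8})$ such truncations, and they belong to $\F$. Hence $\F$ has a $\delta/2$-net of size $O(\delta^{-1/8})$ in the supremum norm. It follows that the set of $r$ for which $|r^dF+F'|\le\delta\max(r^d,1)$ for some $F,F'\in\F$ has measure $O(\delta^{3/4})$.

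Take $\delta=\kappa|d|^{-2m-2}$ and sum over $d\in\mathbb{Z}^m\setminus\{0\}$. The stated inequality then fails only on a set of measure $O(\kappa^{3/4})$. Letting $\kappa\to0$ proves the lemma.
\end{proof}

\begin{lem}
\label{polynomial}
Let $Q$ be a non-zero real polynomial in $m$ variables of degree at most $n$, and let $u_1,u_2,u_3$ be sites of level $n+1$. For almost every $r\in U$,
$$\inf\Big|Q(r)+\sum_{j=1}^3r^{u_j}F_j(r)\Big|>0,$$
where the infimum is over all chain series $F_1,F_2,F_3$.
\end{lem}
\begin{proof}
Let $\mathcal{G}$ be the family of functions inside the modulus. By compactness the infimum is attained, so it suffices to show that almost no $r$ is a zero of a member of $\mathcal{G}$. Each $g\in\mathcal{G}$ is real analytic on $(-1,1)^m$ and is not identically zero. So if $g(r)=0$, there are a multi-index $\alpha$, a colour $i$ and a rational $\kappa>0$ with
\begin{equation}
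\label{simplezero}
\partial^\alpha g(r)=0,\qquad|\partial_i\partial^\alpha g(r)|\ge\kappa.
\end{equation}
Fix $\alpha$, $i$ and $\kappa$. Truncating the three series after $k$ terms changes the derivatives in \eqref{simplezero} by at most $\delta=O(k^{|\alpha|+1}\rho^k)$ on $U$. There are $O(\rho^{-3k/16})$ truncations $g_0$. For large $k$, every $r$ satisfying \eqref{simplezero} lies in one of the sets
$$\{r\in U:|\partial^\alpha g_0(r)|\le\delta,\ |\partial_i\partial^\alpha g_0(r)|\ge\kappa/2\}.$$
The functions $\partial_i^2\partial^\alpha g_0$ are uniformly bounded on $U$. Hence each of these sets meets every line in direction $i$ in a set of length $O(\delta)$. Their total measure is $O(k^{|\alpha|+1}\rho^{13k/16})$, which tends to zero.
\end{proof}

\begin{mydef}
A vector $r\in U$ is \emph{good} if it satisfies the conclusion of Lemma \ref{twoterms}, and also that of Lemma \ref{polynomial} for all $n$, all $u_j$, and all non-zero $Q$ with coefficients in $\sum_a\mathbb{Z}b_a$.
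\end{mydef}

These are countably many conditions, so almost every $r\in U$ is good.

\section{Analysis of the averages and a proof of Theorem \ref{approx}}
Throughout this section $r$ is a fixed good vector. We use an integer $n\ge2$ and a real parameter $T$, which is taken large in terms of $n$. Constants denoted by $C$ are independent of $n$ and $T$.

\subsection{Stopped paths}
A \emph{path} is a pair $X=(u,x)$, where $u$ is a site and $x$ is a colour word. Its sites are $u+v_k(x)$ for $0\le k\le|x|$, and its edges are the pairs $(u+v_k(x),x_{k+1})$ for $0\le k<|x|$. Let $\X$ be the finite set of paths that start at level $n$ and stop at their first site of scale at most $1/T$. We take $T$ so large that all these paths have length greater than $n$. To $X=(u,x)\in\X$ we assign the mass
$$\Gamma(X)=\frac{Z(x)}{p_xG^{|x|}}.$$

For $X,Y\in\X$ let $c(Y,X)$ be the number of common edges. Let $q(Y,X)$ be the number of edges of $Y$ after its last common site with $X$. If there is no common site, let $q(Y,X)$ be the length of $Y$.

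\begin{lem}
\label{mass}
Fix $\omega\ge0$ and let $T$ be sufficiently large. For every $Y=(u,w)\in\X$ the following hold.
\begin{enumerate}
\item The final sites of $Y$ and of any $X\in\X$ are at distance at most $6q(Y,X)$.
\item $\sum_{X\in\X}\Gamma(X)p_wG^{c(Y,X)}\ge1/2$.
\item $\sum_{X\in\X}\Gamma(X)p_wG^{c(Y,X)}(1+q(Y,X))^\omega\le C$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $N=|w|$, $X=(u',x)$ and $q=q(Y,X)$. Every edge multiplies the scale by a number in $(\rho^2,\rho)$. So if the paths have a common site, then $X$ has at most $2q$ edges after the last one, and the final sites are within $3q$. If they have none, then $q=N>n$ and $|x|\le n+2N$, so the final sites are within $2n+N+|x|\le6q$. This proves the first statement.

For the second, write $w=w'i$. Every path $X=(u,x'i)$ with $v(x')=v(w')$ belongs to $\X$. For such a path,
$$\Gamma(X)p_wG^{c(Y,X)}=Z(x'i)W(w',x')\ge\tfrac12Z(x')W(w',x').$$
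Summing over $x'$ and applying \eqref{Zequation} gives the claim.

For the third, note that $P_i\ge9m/\sqrt D$ and $G\ge D/4$ imply
\begin{equation}
\label{freesum}
\sum_{|x|=l}\frac{(3/2)^l}{p_xG^l}\le\Big(\frac{2\sqrt D}{3}\Big)^l,
\end{equation}
and that $p_{w'}\le D^{-|w'|}$ for every colour word $w'$.

Consider first the paths $X$ whose first common site with $Y$ is at level $n+\ell$ and whose last is at level $n+N-q$. Split the words at these sites as $w=w^1w^2w^3$ and $x=x^1x^2x^3$. Then $|x^1|=\ell$, $v(x^2)=v(w^2)$ and $|x^3|\le2q$. The word $x^1$ determines the starting site $u'$. By \eqref{Zratio},
$$\Gamma(X)p_wG^{c(Y,X)}\le\frac{(3/2)^{\ell}p_{w^1}}{p_{x^1}G^{\ell}}\cdot W(w^2,x^2)Z(x^2)\cdot\frac{(3/2)^{|x^3|}p_{w^3}}{p_{x^3}G^{|x^3|}}.$$
The middle factor sums to $1$ by \eqref{Zequation}. By \eqref{freesum}, the first factor sums to at most $(2/(3\sqrt D))^\ell$ and the last to at most $2(4/9)^q$. After multiplication by $(1+q)^\omega$, these bounds are summable over $\ell$ and $q$.

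The paths with no common site have at most $(n+1)^m$ starting sites and have length at most $n+2N$. By \eqref{Zratio} and \eqref{freesum} they contribute at most
$$2(n+1)^m(2\sqrt D/3)^n(4/9)^N(1+N)^\omega.$$
As $T\to\infty$ we have $N\to\infty$ uniformly in $Y$, so this is eventually less than $1$.
\end{proof}

\subsection{Riesz products}
An \emph{array} is an integer valued function $\xi$ on $\mathbb{Z}^m_{\ge0}\times\A$. We put
$$t(\xi)=\sum_{v,a}\xi(v,a)r^vb_a,$$
which converges absolutely for all the arrays we use. For a site $u$ and $z\in\Sigma$, let $\one^u_z$ be the indicator of the set $\{(u+v_k(z),z_{k+1}):k\ge0\}$. Thus $t(\one_z^u)=r^u\pi(z)$.

To a path $X$ we attach the Riesz product
$$h_X(\lambda)=\prod_{(v,i)}\prod_{j=1}^D\big(1+\cos(2\pi\lambda r^vb_{(i,j)})\big)=\sum_{\xi\in\Xi(X)}2^{-\|\xi\|}e(-\lambda t(\xi)),$$
where $(v,i)$ runs over the edges of $X$. Here $\Xi(X)$ is the set of arrays with entries in $\{-1,0,1\}$ that are supported on the pairs $(v,(i,j))$ in the product, and $\|\xi\|$ is the number of non-zero entries.

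Let $\Delta(t)=\max(1-|t|,0)$. For a site $u$ of level $n$ define
$$H_u(z,z')=\sum_{X\in\X}\Gamma(X)\sum_{\xi\in\Xi(X)}2^{-\|\xi\|}\Delta\big(T\,t(\one^u_z-\one^u_{z'}-\xi)\big).$$
This kernel is non-negative and symmetric. The following is our main estimate.

\begin{prop}
\label{rows}
If $T$ is sufficiently large, then for every $u$ of level $n$ and every $z\in\Sigma$,
$$\frac14\le\int H_u(z,z')\,d\mu(z')\le C.$$
\end{prop}
\begin{proof}
Let $Y=(u,w)\in\X$ be the path that follows the colours of $z$. Write $\eta=\one^u_z-\one^u_{z'}-\xi$ and
$$I(X)=\int\sum_{\xi\in\Xi(X)}2^{-\|\xi\|}\Delta(Tt(\eta))\,d\mu(z').$$
By Lemma \ref{mass} it suffices to find an exponent $\omega$, independent of $n$ and $T$, such that for every $X\in\X$
\begin{equation}
\label{Ibounds}
\tfrac12\,p_wG^{c(Y,X)}\le I(X)\le C(1+q)^\omega p_wG^{c(Y,X)},\quad\text{where }q=q(Y,X).
\end{equation}

We first make a count. Let $w'$ be a prefix of $w$. Call a word over $\A$ \emph{admissible} for $w'$ if its colours are $w'$ and it agrees with $z$, except possibly at steps where the edge of $Y$ is also an edge of $X$. Give it weight $4^{-l}$, where $l$ is the number of disagreements. Each common edge then contributes a factor $1+(D-1)/4=G$. So the admissible words have total weight $G^{c'}$, where $c'$ is the number of common edges among the first $|w'|$ edges of $Y$. Each of their cylinders has measure $p_{w'}$.
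\medskip

\noindent\textbf{Step 1.} \textit{The lower bound.}

Suppose $z'$ begins with a word admissible for $w$, with $l$ disagreements. Let $\xi$ be the restriction of $\one_z^u-\one^u_{z'}$ to the levels below $n+|w|$. Then $\xi\in\Xi(X)$, $2^{-\|\xi\|}=4^{-l}$, and
$$|t(\eta)|=r^{u+v(w)}\,|\pi(\sigma^{|w|}z)-\pi(\sigma^{|w|}z')|\le\frac1{2T}.$$
Hence $\Delta(Tt(\eta))\ge1/2$. All other terms are non-negative, so the count gives the lower bound in \eqref{Ibounds}.
\medskip

\noindent\textbf{Step 2.} \textit{If $|t(\eta)|<1/T$, then $\eta$ vanishes at every site of scale greater than $\tau=C(1+q)^{4m+4}/T$.}

Let $\eta^+$ be the restriction of $\eta$ to the sites of scale greater than $1/T$. The part removed consists of tails of $\one^u_z$ and $\one^u_{z'}$, so $|t(\eta^+)|<2/T$. Write $\eta^+=\eta_1+\eta_2$, where $\eta_1$ is the part on the sites visited by the colours of $z$ or $z'$, starting from $u$. The remainder $\eta_2$ is supported on sites of $X$.

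Suppose $\eta_1\ne0$, and let $v$ be a site of least level at which it is non-zero. At any one site, $\xi$ involves letters of at most one colour. So $\eta$ is non-zero at the site from which the colours of $z$ and $z'$ first differ, if there is such a site. It follows that $v$ occurs no later than that site, and so $v$ is visited by both $z$ and $z'$. In particular $v$ is a site of $Y$. The entries of $\eta$ have modulus at most $2$ and the $b_a$ are rationally independent, so $t(\eta_1)=r^vF(r)$ for some $F\in\F$. Likewise, if $\eta_2\ne0$, then $t(\eta_2)=r^{v'}F'(r)$ with $F'\in\F$, where $v'$ is the first site of $X$ at which $\eta_2$ is non-zero.

Assume $\eta^+\ne0$, and let $L/T$ be the largest scale of a site at which it is non-zero. If only one of $\eta_1,\eta_2$ is non-zero, then \eqref{Fbounds} gives $L\le4/\kappa_0$. Otherwise $v\ne v'$ and $L/T=\max(r^v,r^{v'})$. The sites $v$ and $v'$ are within $1+\log L/\log(1/\rho)$ steps of the ends of $Y$ and $X$ respectively. By the first part of Lemma \ref{mass}, $|v-v'|\le C(1+q+\log L)$. Lemma \ref{twoterms} now gives
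$$L\le C(1+q+\log L)^{2m+2}\le C(1+q)^{2m+2}L^{1/2}.$$
So $L\le C(1+q)^{4m+4}$, as required. We choose the constant in $\tau$ to be at least $1$.
\medskip

\noindent\textbf{Step 3.} \textit{The upper bound.}

On any path in $\X$, at most $k_0=1+\log(\tau T)/\log(1/\rho)$ edges leave a site of scale at most $\tau$. Let $w'$ be the prefix of $w$ formed by the edges of $Y$ that leave a site of scale greater than $\tau$.

Suppose $(z',\xi)$ contributes to $I(X)$. By Step 2, $\xi=\one_z^u-\one^u_{z'}$ at all sites of scale greater than $\tau$. Since $\xi\in\Xi(X)$, the sequence $z'$ must begin with a word admissible for $w'$. This word determines $\xi$ at those sites, and those entries contribute the factor $4^{-l}$ to $2^{-\|\xi\|}$. At most $Dk_0$ entries of $\xi$ remain free, and summing over each gives a factor $1+\frac12+\frac12=2$. Therefore
$$I(X)\le2^{Dk_0}p_{w'}G^{c(Y,X)}\le\big(2^D/\min_ap_a\big)^{k_0}p_wG^{c(Y,X)}.$$
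Since $k_0\le C(1+\log(1+q))$, this is the upper bound in \eqref{Ibounds}.
\end{proof}

\subsection{Proof of Theorem \ref{approx}}
Fix $\theta$, and let $n$ be so large that $\theta(v,a)=1$ whenever $|v|\ge n$. Put $J=n^2$. The Fej\'er kernel $\Phi_J(\zeta)=\sum_{|k|<J}(1-|k|/J)\zeta^k$ is non-negative on the unit circle, so
$$\varphi(\lambda)=\prod_{|v|<n}\prod_{a\in\A}\Phi_J\big(\theta(v,a)e(-\lambda r^vb_a)\big)\ge0.$$
Expanding, $\varphi(\lambda)=\sum_{\xi^0}\hat\varphi(\xi^0)e(-\lambda t(\xi^0))$. The sum is over arrays $\xi^0$ supported on the levels below $n$ with entries of modulus less than $J$, and
$$\hat\varphi(\xi^0)=\prod_{v,a}\big(1-|\xi^0(v,a)|/J\big)\,\theta(v,a)^{\xi^0(v,a)}.$$

Let $\Psi(\lambda)=(\sin\pi\lambda/\pi\lambda)^2$, whose Fourier transform is $\Delta$. Define
$$S_n=n^{(m-1)/2}\int_{\mathbb{R}}e_\lambda\otimes e_\lambda\;\varphi(\lambda)\sum_{X\in\X}\Gamma(X)h_X(\lambda)\,\Psi(\lambda/T)\,\frac{d\lambda}T.$$
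This is the integral of a bounded, norm continuous function with values in $\mathcal{C}$ against a finite positive measure. Hence $S_n\in\mathcal{C}$. Its integral kernel is
\begin{equation}
\label{kernel}
S_n(y,y')=n^{(m-1)/2}\sum_{\xi^0}\hat\varphi(\xi^0)\sum_{X\in\X}\Gamma(X)\sum_{\xi\in\Xi(X)}2^{-\|\xi\|}\Delta(Tt(\eta)),
\end{equation}
where now $\eta=\one_y^0-\one^0_{y'}-\xi^0-\xi$.

Suppose that $\eta$ is non-zero at some site of level at most $n$. The contribution of these levels to $t(\eta)$ is $Q(r)$, where $Q$ is a polynomial of degree at most $n$ with coefficients in $\sum_a\mathbb{Z}b_a$. It is non-zero because the $b_a$ are rationally independent, and it belongs to a finite set that depends on $n$ but not on $T$. The remaining levels contribute three chain series, coming from $y$, $y'$ and $X$, each multiplied by the scale of a site of level $n+1$. Since $r$ is good, $|t(\eta)|$ is bounded below independently of $T$. We now fix $T$ so large that all such terms in \eqref{kernel} vanish and Proposition \ref{rows} holds.

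In the surviving terms, $\xi^0$ is the restriction of $\one^0_y-\one_{y'}^0$ to the levels below $n$. Also $v_n(y)=v_n(y')$, because $\xi$ is supported on at most one site of level $n$. The array $\xi^0$ has at most $2n$ non-zero entries, each equal to $\pm1$, so
$$\hat\varphi(\xi^0)=E_\theta(y)\overline{E_\theta(y')}\,\epsilon_n(y,y'),\qquad1-2/n\le\epsilon_n\le1.$$
We conclude that $S_n(y,y')=0$ if $v_n(y)\ne v_n(y')$, and that
$$S_n(y,y')=n^{(m-1)/2}E_\theta(y)\overline{E_\theta(y')}\,\epsilon_n(y,y')\,H_u(\sigma^ny,\sigma^ny')$$
if $v_n(y)=v_n(y')=u$. By Proposition \ref{rows}, \eqref{multinomial} and Schur's test,
$$\|S_n\|\le Cn^{(m-1)/2}\max_uM_n(u)\le C.$$

Put
$$\gamma_n(u)=n^{(m-1)/2}M_n(u)^2\iint H_u\,d\mu\,d\mu,\qquad\gamma_n=\sum_u\gamma_n(u).$$
The same two estimates give $\gamma_n(u)\le CM_n(u)$ and $C^{-1}\le\gamma_n\le C$. Let $f$ and $g$ depend on finitely many letters. For large $n$,
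$$\langle S_nf,g\rangle=\sum_u\gamma_n(u)\,\mathbb{E}(f\overline{E_\theta}\mid v_n=u)\,\overline{\mathbb{E}(g\overline{E_\theta}\mid v_n=u)}+O(1/n).$$
By \eqref{urn} and the bound on $\gamma_n(u)$, this equals $\gamma_n\langle f,E_\theta\rangle\langle E_\theta,g\rangle+o(1)$.

Pass to a subsequence along which $\gamma_n\to\gamma>0$. The operators $S_n$ are uniformly bounded, so they converge to $\gamma E_\theta\otimes E_\theta$ in the weak operator topology. The dual of the space of compact operators is the trace class, in which the finite rank operators are dense. Hence the convergence also holds in the weak topology of the space of compact operators. A norm closed convex set is weakly closed, and so $E_\theta\otimes E_\theta\in\mathcal{C}$. \qed

\section{Proof of Theorem \ref{main}}
It remains to find an orthonormal basis among the limits of phase functions. We obtain one by comparing $\mu$ with Lebesgue measure.

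\begin{proof}[Proof of Theorem \ref{main}]
Let $r$ be good. Divide $[0,1]$ into intervals $[d_a,d_a+p_a]$, $a\in\A$, with disjoint interiors. The map
$$\tilde\pi(y)=\sum_{k\ge0}p_{y_1}\cdots p_{y_k}d_{y_{k+1}}$$
is an isomorphism of measure spaces from $(\Sigma,\mu)$ to $[0,1]$ with Lebesgue measure. So the functions $g_l=e(l\tilde\pi)$, $l\in\mathbb{Z}$, form an orthonormal basis of $L^2(\mu)$.

Letters of the same colour have the same weight, so $p_{y_1}\cdots p_{y_k}$ depends only on $v_k(y)$. Truncating the series for $\tilde\pi$ therefore shows that each $g_l$ is a uniform limit of phase functions. By Theorem \ref{approx}, $g_l\otimes g_l\in\mathcal{C}$.

Given $\delta\in(0,1)$, choose for each $l$ a finite positive combination of the operators $e_\lambda\otimes e_\lambda$ that lies within $\delta2^{-|l|}/3$ of $g_l\otimes g_l$. Adding these and using Parseval's identity, we obtain a countable set $\Lambda$ and numbers $c_\lambda>0$ with
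$$\Big|\sum_{\lambda\in\Lambda}c_\lambda|\langle f,e_\lambda\rangle|^2-\|f\|^2\Big|\le\delta\|f\|^2\quad\text{for all }f\in L^2(\mu).$$
This is the required weighted frame.

By Theorem \ref{sampling} there is a sequence $(\lambda_j)$ such that $(e_{\lambda_j})$ is a frame. Since $\|e_\lambda\|=1$, no frequency is repeated more often than the upper frame bound. Deleting repetitions gives a Fourier frame.
\end{proof}

\section{Final discussion}
Repeated ratios enter the proof through the number $G$. A Riesz product amplifies a cylinder by a factor $G$ for each edge that it shares with the chosen path. Proposition \ref{linear} and Lemma \ref{mass} need this factor to be large compared with the number of competing paths. We have not tried to optimise the bound $D\ge81m^4$, but some bound of this kind is essential to the argument. We do not know whether the weights can be non-natural for a strongly separated system with only two maps.

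Our result also concerns almost every choice of small ratios, and does not cover any particular one. It therefore says nothing about the two explicit systems, with ratios $(1/2,1/4)$ and $(1/2,1/3)$, whose frames are the subject of a question in \cite{MW}.

Finally, the weighted frames in Theorem \ref{main} are arbitrarily close to tight, but the approximation in Theorem \ref{approx} gives no way of making them exactly tight. Whether an orthonormal basis of exponentials forces natural weights for incommensurable ratios is not decided here.

\end{document}
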